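\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{clly}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inte}{int}

\title{Entropy and periodic points for continuous maps of the two sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f:S^2\to S^2$ be a continuous map of degree $d$, $|d|>1$. Write $h(f)$ for its topological entropy and $N_nf$ for the number of fixed points of $f^n$. We ask when the degree forces the inequalities
\begin{equation}\label{ent}
h(f)\geq\log|d|
\end{equation}
and
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac1n\log N_nf\geq\log|d|.
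\end{equation}
The first is Shub's entropy conjecture \cite{S1} on the sphere. The second is the growth rate inequality of \cite[Problem 3]{S2}; as in \cite{HI}, a map satisfying it is said to \emph{have the rate}.

Both fail for Shub's map $z\mapsto 2z^2/|z|$. It has degree two, and its nonwandering set consists of the two poles. Inequality (\ref{ent}) holds for $C^1$ maps, by Misiurewicz and Przytycki \cite{MP1}. Inequality (\ref{rate}) holds for rational maps, for $C^1$ maps preserving the latitudes \cite{PS,Mi}, for maps with two attracting fixed points and a condition on the images of loops \cite{HI}, for several families of branched coverings \cite{I1,I2}, and for maps whose periodic orbits are all isolated as invariant sets and include no branched source \cite{HR}. See \cite{X} for a survey. Each of these results restricts $f$ on the whole sphere, or at all of its periodic orbits.

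We show that for an arbitrary continuous map it is enough to look at the periodic points of bounded period.

\begin{defi}
A periodic point $p$ is \emph{exceptional} if $f^k(K)\neq S^2$ for every $k\geq1$ and every closed set $K$ not containing $p$. The set of exceptional points is denoted by $E$.
\end{defi}

For a branched covering these are the classical exceptional points, those with finite backward orbit. Our first result is:

\medskip\noindent
{\bf Theorem A.}
{\em Let $f:S^2\to S^2$ be a continuous map of degree $d$, $|d|>1$. Then $E$ has at most two points, and $f(E)=E$. If $h(f)<\log|d|$, then $E$ is not empty, and $\bigcup_{k\geq0}f^k(O)=S^2$ for every neighborhood $O$ of $E$.}
\medskip

An exceptional point that is isolated in its $f^2$-fiber has local degree $d^2$ for $f^2$ (Lemma \ref{exc}). So every map violating (\ref{ent}) shares the defect of Shub's map: an unstable point, of period one or two, at which the whole degree is concentrated.

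\begin{clly}\label{cor}
Inequality (\ref{ent}) holds in each of the following cases.
\begin{enumerate}
\item Each fixed point of $f^2$ is Lyapunov stable, or has a neighborhood on which $f^2$ is injective or $C^1$.
\item The map $f$ is topologically exact, that is, every nonempty open set is mapped onto $S^2$ by some iterate.
\end{enumerate}
\end{clly}

Thus on $S^2$ the theorem of \cite{MP1} needs smoothness at no more than two points. On all other closed surfaces the entropy conjecture holds for continuous maps, by \cite{Ma} and \cite{MP2}. Hence Theorem A locates the cause of every counterexample on a closed surface. On general manifolds even $C^1$ counterexamples have recently been announced \cite{O}.

Theorem A is false on $S^3$. Write $S^3$ as the join of two circles and consider $(u,v,t)\mapsto(u^2,v^2,t^2)$, with $u,v\in S^1$ and $t\in[0,1]$. This map has degree $4$. Its entropy is $\log2$, since the nonwandering set consists of the two circles. It has no exceptional point, because changing the signs of $u$ and $v$ does not change the image, and no point is fixed by all these changes.

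For the periodic points we need more at the low periods.

\begin{defi}
Let $p$ have period $k$. It is \emph{attracting} if $f^{kn}\to p$ uniformly on a neighborhood of $p$. It is \emph{nondegenerate} if $f$ is $C^1$ near the orbit of $p$, no eigenvalue of $Df^k(p)$ is a root of unity, and $f^{-j}(p)$ is finite for every $j$.
\end{defi}

\noindent
{\bf Theorem B.}
{\em Let $f:S^2\to S^2$ be a continuous map of degree $d$, $|d|>1$. Put $L=2$ if $d$ is odd and $L=2|d|+2$ if $d$ is even. Suppose that every periodic point of period at most $L$ is attracting or nondegenerate. Then
$$\limsup_{n\to\infty}|d|^{-n}N_nf>0.$$
In particular $f$ has the rate.}
\medskip

Nothing is assumed away from these orbits and their preimages. The map may fold, collapse open sets or fail to be differentiable, and the orbits of larger period may be arbitrarily degenerate. In particular their indices are not bounded, so the Lefschetz formula does not count them. Shub's map shows that the hypothesis cannot be omitted at even one fixed point.

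Theorem B is not a characterization. It does not treat degenerate points of low period, so it does not cover every $C^1$ map, nor every map in \cite{HI}. We do not know whether all maps without exceptional points have the rate.

Theorem A comes from a Riemann--Hurwitz inequality for continuous maps, which we deduce from a theorem of Kneser. The way we then select backward orbits is modeled on \cite{MP1}. For Theorem B we view periodic points as intersections of graphs in $S^2\times S^2$. The use of signatures of branched coverings to restrict surfaces in a four-manifold goes back to Tristram \cite{T} and Rokhlin \cite{R}; see also Gilmer \cite{G}. Comparing several iterates at once is an idea from Baker's work on entire functions \cite{B}. We combine several signature formulas so that the unknown local contributions of the periodic points cancel.

\section{Counting preimages}

Since $d\neq0$, the map $f$ is onto. In this section we show that, outside a finite set, it has at least $|d|$ well separated preimages. We use the following classical result \cite{K}.

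\begin{thm}[Kneser]\label{kneser}
Let $M\to M'$ be a continuous map of degree $d\neq0$ between closed connected oriented surfaces. If $\chi(M')<0$, then $\chi(M)\leq|d|\,\chi(M')$.
\end{thm}

Give $S^2$ the round metric, and call a set $\epsilon$-\emph{separated} if its points are at mutual distances at least $\epsilon$. For $v\in S^2$ let $s(v)$ be the largest integer $s\leq|d|$ with the following property: for some $\epsilon>0$, every point of $B(v,\epsilon)$ has $s$ preimages forming an $\epsilon$-separated set. Note that $s(v)\geq1$.

\begin{lemma}\label{rh}
$\displaystyle\sum_{v\in S^2}\bigl(|d|-s(v)\bigr)\leq2|d|-2$.
\end{lemma}

\begin{proof}
Take distinct points $v_1,\dots,v_r$ with $s(v_i)<|d|$. We bound the sum over these points. The bound is clear if $r\leq2$, so let $r\geq3$. Choose disjoint closed round discs $D_i$ centered at the $v_i$, and let $\epsilon$ be small.

There is $y_i\in B(v_i,\epsilon)$ whose fiber contains no $\epsilon$-separated set with $s(v_i)+1$ points. So $f^{-1}(y_i)$ is covered by at most $s(v_i)$ open balls of radius $\epsilon$ centered on it. Whenever the closures of two balls meet, replace them by one ball containing both, with radius the sum of the radii. We end with at most $s(v_i)$ disjoint closed discs of radius less than $|d|\epsilon$. Each of them meets $f^{-1}(y_i)$, and their interiors cover it.

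For small $\epsilon$, uniform continuity shows that $f$ maps these discs into $\inte D_i$. In particular, discs belonging to different indices are disjoint. Let $\nu\leq\sum s(v_i)$ be the total number of discs, and let $M_0$ be the complement of their interiors. Put $M_0'=S^2\setminus\bigcup\inte D_i$, and let $\pi:S^2\setminus\{y_1,\dots,y_r\}\to M_0'$ be a retraction sending $D_i\setminus\{y_i\}$ to $\partial D_i$.

The composition $\pi\circ f$ is a map of pairs $(M_0,\partial M_0)\to(M_0',\partial M_0')$. It has degree $d$, because the $f$-preimage of $\inte M_0'$ lies in $\inte M_0$. Doubling both surfaces and applying Theorem \ref{kneser} gives $\nu-2\geq|d|(r-2)$. Therefore $\sum(|d|-s(v_i))\leq|d|r-\nu\leq2|d|-2$.
\end{proof}

It follows that the set
$$V=\{v:s(v)<|d|\}$$
is finite. It plays the role of the set of critical values.

\begin{lemma}\label{exc}
We have $f(E)=E$, $E\subset V$ and $\#E\leq2$. If $p\in E$, then $f^2(p)=p$, and for every open disc $O$ containing $p$ there is $y$ such that $f^{-2}(y)\subset O$ and $\deg(f^2,O,y)=d^2$.
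\end{lemma}

\begin{proof}
Let $p\in E$. If a closed set $K$ misses $f(p)$ and $f^k(K)=S^2$, then $f^{-1}(K)$ misses $p$ and is mapped onto $S^2$ by $f^{k+1}$. This is impossible, so $f(p)\in E$. As $E$ consists of periodic points, $f(E)=E$.

Taking $k=1$ and $K=S^2\setminus B(p,1/j)$ in the definition, we find $y_j$ with $f^{-1}(y_j)\subset B(p,1/j)$. Then $y_j\to f(p)$, and so $s(f(p))=1$. Thus $s=1$ on $E$, and Lemma \ref{rh} gives $\#E\leq2$. Hence $f^2$ fixes each point of $E$. For the last assertion take $k=2$ and $K=S^2\setminus O$.
\end{proof}

\section{Signature calculation}\label{sig}

Let $X=S^2\times S^2$, with points $(w,z)$. Put $a=[S^2\times\mathrm{pt}]$ and $b=[\mathrm{pt}\times S^2]$, so that $a^2=b^2=0$, $a\cdot b=1$ and $\sign X=0$. To continuous maps $G,H:S^2\to S^2$ we associate the embedded spheres
$$\Gamma(G)=\{(w,G(w))\},\qquad\Sigma(H)=\{(H(z),z)\}.$$
Their classes are $a+(\deg G)b$ and $(\deg H)a+b$. Their intersection points correspond to the fixed points of $H\circ G$.

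Throughout this section $\ell$ is a prime, and $H_0,\dots,H_\ell$ are continuous maps of $S^2$ with degrees $q_i\equiv1\pmod\ell$. We write $\Sigma_i=\Sigma(H_i)$. Let $Z$ be the set of points lying on at least two of the $\Sigma_i$. We assume that $Z$ is finite.

\begin{defi}
A continuous map $G:S^2\to S^2$ is \emph{admissible} if $\deg G\equiv1\pmod\ell$, $\Gamma(G)\cap Z=\emptyset$, and
$$m(G)=\sum_{i=0}^{\ell}\#\bigl(\Gamma(G)\cap\Sigma_i\bigr)$$
is finite.
\end{defi}

Our aim is to bound $\deg G$ in terms of $m(G)$, which counts points without multiplicity. We will use the following case of the formula in \cite{Hi}.

\begin{thm}[Hirzebruch]\label{hirz}
Let $S\subset X$ be a smooth closed oriented surface, not necessarily connected, whose class is divisible by $\ell$. Let $\hat X$ be the $\ell$-fold cyclic covering of $X$ branched along $S$, obtained by sending every oriented meridian to $1\in\Z/\ell$. Then
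$$\sign\hat X=-\frac{\ell^2-1}{3\ell}\,[S]^2.$$
\end{thm}

We also use Novikov additivity \cite[\S7]{AS}: the signature is additive when compact oriented four-manifolds are glued along whole boundary components.

Let $G$ be admissible, of degree $D$. A \emph{configuration} of $G$ is a union
$$\cC=\Gamma(G)\cup\bigcup_{i\in I}\Sigma_i,$$
where $I$ is either one index or the full set $\{0,\dots,\ell\}$. We reverse the orientations of the $\Sigma_i$, so that
\begin{equation}\label{class}
[\cC]=\Bigl(1-\sum_{i\in I}q_i\Bigr)a+(D-\#I)\,b.
\end{equation}
In both cases this class is divisible by $\ell$. Let $P=P(\cC)$ be the finite set of points lying on at least two spheres of $\cC$, and put $W=X\setminus\cC$.

A loop in $W$ bounds a $2$-chain in $X$. The intersection number of this chain with $\cC$, taken modulo $\ell$, depends only on the loop. This defines a homomorphism $\pi_1(W)\to\Z/\ell$, and hence an $\ell$-fold covering $\hat W\to W$. The spheres may be wildly placed with respect to each other near $P$. The next lemma is not affected by this.

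\begin{lemma}\label{rank}
If $x_1,\dots,x_k\in H_2(\hat W;\Z)$ have a nonsingular intersection matrix, then $k\leq\ell(2+\ell\,\#P)$.
\end{lemma}

\begin{proof}
The homomorphism $H_2(\hat W;\Z)\to\Z^k$ given by $x\mapsto(x\cdot x_j)_j$ has a free image of rank $k$. Therefore
$$k\leq\dim H_2(\hat W;\Z)\otimes\F_\ell\leq\dim H_2(\hat W;\F_\ell).$$
The module $\F_\ell[\Z/\ell]=\F_\ell[t]/(t-1)^\ell$ has a filtration whose $\ell$ quotients are the trivial module $\F_\ell$. So $\dim H_2(\hat W;\F_\ell)\leq\ell\dim H_2(W;\F_\ell)$.

By duality, $H_2(W;\F_\ell)\cong H^2(X,\cC;\F_\ell)$, whose dimension is at most $2+\dim H^1(\cC;\F_\ell)$. Finally, $\cC$ is homeomorphic to a union of spheres glued at the points of $P$, and at most $\ell+1$ spheres pass through each of these points. Thus $\dim H^1(\cC;\F_\ell)\leq\ell\,\#P$.
\end{proof}

Now fix two admissible maps $G$ and $G'$. We smooth their $2(\ell+2)$ configurations simultaneously.

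Choose disjoint closed round balls $B_x$ centered at the points $x$ of all the sets $P(\cC)$. Take them so small that $B_x$ meets only the spheres passing through $x$. For each configuration put
$$Y=X\setminus\bigcup_{x\in P(\cC)}\inte B_x.$$
Choose $\epsilon>0$ so small that no point of $Y$ is within $6\epsilon$ of two spheres of $\cC$, for every $\cC$. We also require that no ball be within $\epsilon$ of a sphere which it does not meet.

Replace $G$, $G'$ and the $H_i$ by smooth maps at distance less than $\epsilon$ from them. Each sphere $T$ becomes a smooth sphere $\tilde T$. After composing the maps with small rotations, these spheres are in general position with respect to each other and to the boundaries $\partial B_x$. The smooth spheres of a configuration meet only in transverse double points, inside the balls of that configuration. Resolve each double point by replacing two small discs by an annulus, respecting orientations. Each double point is resolved once and for all, in the same way for all configurations in which it occurs.

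We obtain, for each $\cC$, a smooth embedded surface $S$ with $[S]=[\cC]$. Let $\hat X$ be the covering of Theorem \ref{hirz}, and let $\hat Y$ and $\hat B_x$ be the preimages of $Y$ and $B_x$. By additivity,
\begin{equation}\label{nov}
\sign\hat X=\sign\hat Y+\sum_{x\in P(\cC)}\sign\hat B_x.
\end{equation}
The meridians generate $H_1(B_x\setminus S)$, so $\hat B_x$ is determined by $S\cap B_x$. Hence \emph{$\sign\hat B_x$ depends only on which spheres of $\cC$ pass through $x$}. This is all we will need to know about these numbers.

\begin{lemma}\label{outside}
$|\sign\hat Y|\leq2+\ell(2+\ell\,\#P)$.
\end{lemma}

\begin{proof}
Let $\hat Y_0\subset\hat Y$ be the preimage of $Y\setminus S$. We first embed $\hat Y_0$ in $\hat W$.

Let $u,u'\in S^2$ be at distance less than $\epsilon$. There is a homeomorphism of $S^2$ that takes $u$ to $u'$, is supported in the disc of radius $2\epsilon$ about $u'$, and depends continuously on $(u,u')$. Apply it in each fiber of the projection over which $T$ is a graph. This gives an orientation preserving homeomorphism $\phi_T$ of $X$ with $\phi_T(\tilde T)=T$. It is supported in the $2\epsilon$-neighborhood of $T$ and moves points by at most $4\epsilon$.

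Let $\phi$ be the composition of the $\phi_T$ over the spheres of $\cC$. By the choice of $\epsilon$, at most one factor acts on a given point of $Y$. Such a point is sent into $\cC$ if and only if it lies on $S$. So $\phi$ embeds $Y\setminus S$ in $W$.

Since $Y$ is simply connected, $H_1(Y\setminus S)$ is generated by meridians. The image of an oriented meridian bounds a disc having intersection number $1$ with $\cC$. Therefore $\hat Y_0$ is the pullback of $\hat W$ by $\phi$, and $\phi$ lifts to an embedding $\hat Y_0\to\hat W$. This embedding preserves intersection numbers.

Let $R$ be the image of $H_2(\hat Y_0;\Q)$ in $H_2(\hat Y;\Q)$. By Lemma \ref{rank}, the intersection form has rank at most $\ell(2+\ell\,\#P)$ on $R$.

Let $\tau$ generate the deck group. The space $H_2(\hat Y,\hat Y_0;\Q)$ is spanned by discs normal to the branch locus, and $\tau$ acts trivially on it. So $R$ contains the image of $1-\tau$. This image is complementary to the $\tau$-invariant subspace, which is isomorphic to $H_2(Y;\Q)=\Q^2$. Thus $R$ has codimension at most two. A positive or negative definite subspace of $H_2(\hat Y;\Q)$ then has dimension at most $2+\ell(2+\ell\,\#P)$, and the lemma follows.
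\end{proof}

We can now prove the inequality we were after.

\begin{prop}\label{main}
If $G$ and $G'$ are admissible, then
$$|\deg G-\deg G'|\leq4\bigl(m(G)+m(G')+\#Z\bigr)+24.$$
\end{prop}

\begin{proof}
Let $\Theta(G)$ be $\sign\hat X$ for the full configuration of $G$, minus the sum of $\sign\hat X$ over the $\ell+1$ configurations with one index. We compute it in two ways.

Put $q=\sum q_i$ and $D=\deg G$. Theorem \ref{hirz} and (\ref{class}) give
\begin{align*}
\Theta(G)&=-\frac{\ell^2-1}{3\ell}\Bigl(2(1-q)(D-\ell-1)-2(\ell+1-q)(D-1)\Bigr)\\
&=\frac{2(\ell^2-1)}{3}\,D+c,
\end{align*}
where $c$ does not depend on $G$.

Next use (\ref{nov}). A point $x\in\Gamma(G)\cap\Sigma_i$ lies on no other $\Sigma_j$, since $\Gamma(G)$ misses $Z$. It contributes the same number $\sign\hat B_x$ to the full configuration and to the configuration with index $i$. These contributions cancel in $\Theta(G)$. The remaining balls are those centered on $Z$, and they contribute equally to $\Theta(G)$ and $\Theta(G')$.

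So $\Theta(G)-\Theta(G')$ is a signed sum of the $2(\ell+2)$ numbers $\sign\hat Y$. The corresponding numbers $\#P$ add up to $2(m(G)+m(G')+\#Z)$. Lemma \ref{outside} now gives
$$\frac{2(\ell^2-1)}{3}\,|\deg G-\deg G'|\leq2\ell^2\bigl(m(G)+m(G')+\#Z\bigr)+4(\ell+1)(\ell+2).$$
The proposition follows because $\ell\geq2$.
\end{proof}

\section{Separating the graphs}\label{sep}

We would like to apply Proposition \ref{main} with iterates of $f$ as the maps $H_i$ and $G$. The obstacle is that all these graphs pass through $(p,p)$ when $p$ is a fixed point. In this section we remove it.

Assume that $f$ satisfies the hypothesis of Theorem B and that every $N_nf$ is finite. If $d$ is odd, put $e=1$ and $\ell=2$. If $d$ is even, put $e=2$ and let $\ell$ be a prime factor of $d^2-1$. In both cases $e\ell\leq L$, and the degree of $g=f^e$ is $1$ modulo $\ell$.

Let $\Pi$ be the finite set of points whose period for $g$ is at most $\ell$. Each of them is attracting or nondegenerate. Choose $k_0$ so that $g^{k_0}$ fixes every point of $\Pi$.

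\begin{lemma}\label{move}
There are maps $H_0,\dots,H_\ell$, with $H_i$ homotopic to $g^i$ and $Z$ finite, and a constant $C$ with the following property. For every large multiple $n$ of $k_0$ there is an admissible map $G_n$, homotopic to $g^n$, such that
$$m(G_n)\leq C+\sum_{i=0}^\ell N_{n+i}\,g.$$
\end{lemma}

\begin{proof}
If $g^i(z)=g^j(z)=w$ with $0\leq i<j\leq\ell$, then $g^{j-i}(w)=w$. So the spheres $\Sigma(g^i)$ meet each other only over points $w\in\Pi$.

\emph{Step 1: the maps $H_i$.} For each attracting $p\in\Pi$ choose three small closed discs centered at $p$, with $U''_p\subset\inte U'_p$ and $U'_p\subset\inte U_p$. We require that the $U_p$ be disjoint, that $U_p\cap\Pi=\{p\}$, and that $g^n\to p$ uniformly on $U_p$ as $n$ runs through the multiples of $k_0$.

Let $H_i$ be a small perturbation of $g^i$, supported in the sets $g^{-i}(\inte U'_p)$ and still mapping each of them into $\inte U'_p$, which is smooth near $g^{-i}(U''_p)$. The unperturbed spheres meet over $U_p$ only over its center. So, if the perturbations are small, $H_i(z)=H_j(z)\in U_p$ with $i\neq j$ implies that $g^i(z)$ and $g^j(z)$ lie in $\inte U''_p$. There both maps are smooth, and we may take their graphs transverse.

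Thus $Z$ has finitely many points over $U_p$. The other points of $Z$ lie over nondegenerate points of $\Pi$, whose iterated fibers are finite. Hence $Z$ is finite. None of this depends on $n$.

\emph{Step 2: the map $G_n$ near attracting points.} For each $i$, the point $g^i(p)$ is either $p$ or lies outside $U_p$. So there is a disc $\Delta_p$ centered at $p$ such that each $H_i(\Delta_p)$ is either contained in $U'_p$ or disjoint from $U_p$. Choose $z_p\in\Delta_p$ which is not the second coordinate of any point of $Z$.

For large $n$ we have $g^n(U_p)\subset\Delta_p$. Define $G_n$ on $U_p$ so that it takes values in $\Delta_p$, equals $g^n$ on $\partial U_p$, and equals $z_p$ on $U'_p$. If $w\in U_p$ and $H_i(G_n(w))=w$, then $w\in U'_p$, and so $w=H_i(z_p)$. Therefore, over $U_p$, the sphere $\Gamma(G_n)$ meets each $\Sigma_i$ at most once and does not meet $Z$.

\emph{Step 3: the map $G_n$ near the other points of $\Pi$.} Such a point $p$ is nondegenerate and is fixed by $g^n$. Near $p$ we have $H_i=g^i$. For each $i$, either $g^{n+i}(p)\neq p$, or $p$ is a fixed point of $g^{n+i}$ whose derivative does not have the eigenvalue $1$.

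Let $G_n$ be a $C^1$ small perturbation of $g^n$, supported in a small neighborhood of $p$, such that $(p,G_n(p))\notin Z$. The neighborhood and the size of the perturbation may depend on $n$. By the implicit function theorem, each $H_i\circ G_n$ has at most one fixed point in this neighborhood.

Everywhere else put $G_n=g^n$. There, a fixed point of $H_i\circ G_n$ is a fixed point of $g^{n+i}$, since $H_i$ differs from $g^i$ only where its values lie in some $U'_p$. So $G_n$ is admissible, and we may take $C=(\ell+1)\#\Pi$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem A]
The first assertion is in Lemma \ref{exc}. For the second, suppose that there are a neighborhood $O$ of $E$ and a point $y_0\notin\bigcup_{k\geq0}f^k(O)$. If $E$ is empty we take $O$ empty. We must show that $h(f)\geq\log|d|$. Note that no iterated preimage of $y_0$ belongs to $O$.

For each periodic point $v\in V\setminus E$ there is a closed set $K_v$, not containing $v$, which some iterate of $f$ maps onto $S^2$. All later iterates do the same. Choose $Q\geq1$, a multiple of the periods of these points, such that $f^Q(K_v)=S^2$ for all of them. For the nonperiodic points $v\in V$ put $K_v=S^2$.

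Fix a large integer $T$. Choose $\rho>0$ so that the balls $A_v=B(v,\rho)$, $v\in V$, are disjoint, and $A_v\subset O$ for $v\in E$. Take $\rho$ so small that, for $v\in V\setminus E$ and $0\leq j\leq T$:
\begin{itemize}
\item[(a)] if $f^j(v)\neq v$, then $f^j(A_v)\cap A_v=\emptyset$;
\item[(b)] if $v$ is periodic and $f^j(v)=v$, then $f^j(A_v)\cap K_v=\emptyset$.
\end{itemize}
By compactness there is $\epsilon>0$ such that every point outside $\bigcup A_v$ has $|d|$ preimages forming an $\epsilon$-separated set. Fix one such set for each of these points.

We build backward orbits $y_0,y_1,\dots$, with $f(y_{t+1})=y_t$, by a succession of moves. Suppose the previous move ended at $y_t$.
\begin{itemize}
\item If $y_t\notin\bigcup A_v$, we make a \emph{free move}: $y_{t+1}$ is any of the $|d|$ chosen preimages.
\item If $y_t\in A_v$, then $v\notin E$, and we make a \emph{forced move at $v$}. It lasts $Q$ steps and ends at a single point $y_{t+Q}\in K_v\cap f^{-Q}(y_t)$, chosen in advance for each $y_t$.
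\end{itemize}

We claim that two forced moves at the same $v$ start more than $T$ steps apart. Suppose they start at times $t<t'$, and that $j=t'-t\leq T$. Then $j\geq Q$, and both $y_{t'}$ and $y_t=f^j(y_{t'})$ lie in $A_v$. By (a), $f^j(v)=v$. So $v$ is periodic, and $f^{j-Q}(v)=v$ as well. By (b), the point $y_{t+Q}=f^{j-Q}(y_{t'})$ is not in $K_v$. This contradiction proves the claim.

Hence the first $n$ steps of any of our orbits include at least
$$b_n=n-Q\,\#V\,(n/T+1)$$
free moves. If the free moves are made uniformly at random, each sequence $(y_0,\dots,y_n)$ has probability at most $|d|^{-b_n}$. So there are at least $|d|^{b_n}$ such sequences.

Two different sequences first differ at a free move, where they are at least $\epsilon$ apart. Their last points $y_n$ therefore form an $(n,\epsilon)$-separated set for $f$. It follows that
$$h(f)\geq\bigl(1-Q\,\#V/T\bigr)\log|d|.$$
Neither $Q$ nor $V$ depends on $T$, and we let $T\to\infty$.
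\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (2) every closed disc is eventually mapped onto $S^2$, so $E$ is empty.

In case (1) let $p\in E$. By Lemma \ref{exc}, $f^2(p)=p$, and every open disc $O$ around $p$ satisfies $\deg(f^2,O,y)=d^2\geq4$ for some $y$ with $f^{-2}(y)\subset O$. So $f^2$ is not injective near $p$.

Suppose that $f^2$ is $C^1$ near $p$ and $Df^2(p)\neq0$. In suitable charts at the source and the target it has the form $(x_1,x_2)\mapsto(x_1,\gamma(x_1,x_2))$. Take for $O$ a small rectangle. The curve $f^2(\partial O)$ meets the vertical line through $y$ for only two values of the parameter. Its winding number about $y$ is then $0$ or $\pm1$, a contradiction. So $Df^2(p)=0$, and $p$ is attracting.

In all cases the points of $E$ are Lyapunov stable. The forward images of a small neighborhood of $E$ stay close to $E$, and Theorem A applies.
\end{proof}

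\begin{proof}[Proof of Theorem B]
If $N_nf$ is infinite for some $n$, it is infinite for all multiples of $n$, and we are done. Otherwise take $e$, $\ell$, $k_0$, the maps $H_i$ and the maps $G_n$ from Section \ref{sep}. Fix one of the $G_n$ and call it $G'$. By Proposition \ref{main} and Lemma \ref{move} there is a constant $C'$ such that
$$|d|^{en}\leq4\sum_{i=0}^{\ell}N_{e(n+i)}f+C'$$
for every large multiple $n$ of $k_0$. For each large such $n$ there is therefore an integer $j$, with $en\leq j\leq en+L$, for which
$$N_jf\geq\frac{|d|^{\,j}}{8(\ell+1)|d|^{L}}.\qedhere$$
\end{proof}

\end{document}
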